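\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\uhp{\mathbb{H}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\g{\mathfrak{g}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\diag{\mathrm{diag}}
\def\tr{\mathsf{t}}

\begin{document}

\begin{center}
{\LARGE\bf On Chern's conjecture for\\[4pt] real algebraic connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study flat connections with algebraic coefficients on closed real
algebraic manifolds. We prove that their real Euler class is zero. In
particular, Chern's conjecture on the Euler characteristic of closed affine
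manifolds holds in the Nash category, and it holds there even for
connections with torsion, for which it is false in the smooth category.
More generally, every class of positive degree in the continuous cohomology
of a semisimple structure group vanishes on such a connection. Using the
Gauss--Manin connection of real abelian varieties, we show that the
monodromy can nevertheless be large: after passing to a finite cover, every
integral local system on a closed manifold is a direct summand of one with
an algebraic connection.
\end{abstract}

\section{Introduction}

Much of differential topology can be carried out with algebraic functions.
By Nash's theorem \cite{nash} every closed manifold is diffeomorphic to a
smooth semialgebraic subset of a Euclidean space. Vector bundles on it have
algebraic models, and connections can be approximated by algebraic ones.
Flatness is a differential equation and is lost in the approximation. So
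one may ask which flat bundles have algebraic models, and which
characteristic classes these can carry.

The best known problem on characteristic classes of flat bundles is Chern's
conjecture: a closed manifold whose tangent bundle has a flat torsion free
connection, that is, a closed affine manifold, has Euler characteristic zero.
It was proved for surfaces by Benz\'ecri \cite{ben} and Milnor \cite{mil},
for complete affine manifolds by Kostant and Sullivan \cite{ks}, for
amenable holonomy by Hirsch and Thurston \cite{ht}, for manifolds which are
locally products of hyperbolic planes by Bucher and Gelander \cite{bg}, and
in the presence of a parallel volume form by Klingler \cite{kl}.
Flatness alone is not enough. Milnor found flat plane bundles with non-zero
Euler class, and Smillie \cite{sm} found closed manifolds with flat tangent
bundle and non-zero Euler characteristic. We show that none of these
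examples can be made algebraic.

Let us fix the terminology (see \cite{bcr}). A {\it Nash manifold} is a
semialgebraic $C^\infty$ submanifold $M\subset\R^N$. A {\it Nash function}
on it is a semialgebraic $C^\infty$ function, and a Nash $1$-form is a sum
$\sum a_idx_i$ with Nash coefficients. A {\it Nash bundle} is the image
$E\subset M\times\R^m$ of a matrix $P$ of Nash functions with $P^2=P$. A
{\it Nash connection} on $E$ is one of the form
\begin{equation}
\label{conn}
Ds=P\,ds+As,
\end{equation}
where $A=PAP$ is a matrix of Nash $1$-forms. Throughout the text $M$ is
closed, connected and of positive dimension. Its tangent bundle is a Nash
bundle, and a connection on it is Nash exactly when its Christoffel symbols
in Nash charts are analytic algebraic functions.

\begin{theo}
\label{chern}
Let $M$ be a closed Nash manifold.
\begin{enumerate}
\item
If an oriented Nash bundle $E$ of rank $n\geq 1$ on $M$ has a flat Nash
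connection, then its Euler class in $H^n(M,\R)$ is zero.
\item
If $TM$ has a flat Nash connection, with or without torsion, then
$\chi(M)=0$.
\end{enumerate}
\end{theo}

There is no hypothesis on the dimension, the fundamental group, the holonomy
or completeness. On the other hand, the theorem does not settle Chern's
conjecture for arbitrary smooth affine structures, since our proof uses the
algebraicity of the connection in an essential way.

Theorem \ref{chern} is a case of a statement about all semisimple groups.
Let $G\subset\GL_n$ be a connected semisimple algebraic group defined over
$\R$. It is the common stabilizer of finitely many real tensors
$t_1,\ldots,t_r$ (see \cite{dh}, Proposition 3.1). By a {\it flat Nash
$G$-bundle} we mean a Nash bundle $E$ with a flat Nash connection and flat
Nash tensor fields $s_1,\ldots,s_r$, such that each fiber
$(E_x,s_1(x),\ldots,s_r(x))$ is isomorphic to $(\R^n,t_1,\ldots,t_r)$. Its
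monodromy $\rho:\pi_1(M)\to G(\R)$ induces the characteristic map
$$
\rho^*:H^q_c(G(\R),\R)\rightarrow H^q(\pi_1(M),\R)\rightarrow H^q(M,\R),
$$
where $H^*_c$ denotes continuous group cohomology.

\begin{theo}
\label{all}
For every flat Nash $G$-bundle on a closed Nash manifold, the map $\rho^*$
is zero in all degrees $q>0$.
\end{theo}

For instance, the Toledo invariant of a flat Nash bundle on a closed
oriented surface is zero, and so maximal representations have no algebraic
model. One might suspect that the monodromy of a flat Nash bundle is always
small, say amenable. The Gauss--Manin connection shows that this is not the
reason for Theorem \ref{all}.

\begin{theo}
\label{gm}
Let $M$ be a closed Nash manifold and let $\rho:\pi_1(M)\to\GL_g(\Z)$ be a
representation which is trivial modulo $4$. Then the direct sum of $\rho$
and its dual is the monodromy of a flat Nash connection on $M$.
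\end{theo}

The idea of the proof of Theorem \ref{all} is to extend the connection to a
complex algebraic variety which has $M$ as a component of its real locus.
There it has a pluriharmonic metric, which plays the role of a period map
and whose Higgs field $\theta$ satisfies $\theta\wedge\theta=0$. The metric
can be chosen invariant under complex conjugation, and then $\theta$ is real
along $M$. It follows that the real period map is tangent, at each point, to
an orbit of a commutative subgroup of $G(\R)$. Invariant forms vanish on
such orbits.

The closest earlier argument that I know is Reznikov's \cite{re}, who used
$\theta\wedge\theta=0$ to prove that the Borel classes of flat bundles on a
complex projective manifold vanish. The relation between this equation and
abelian subalgebras goes back to Sampson and to Carlson and Toledo (see
\cite{ct}). On a complex projective manifold the Euler class of a flat
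bundle need not vanish, as Milnor's examples show, and it is the passage to
the real locus which removes it. Higgs bundles with real structures have
been studied in \cite{bs,bgh}. The analytic input is due to Corlette
\cite{co}, Jost and Zuo \cite{jz} and Mochizuki \cite{mo}.

Here is the plan of the text. In \S\ref{complexif} we complexify a flat Nash
bundle and reduce to semisimple monodromy. In \S\ref{harm} we construct the
real period map. \S\ref{abel} contains the vanishing of invariant forms on
commuting vector fields. Theorems \ref{all} and \ref{chern} are proved in
\S\ref{pfall} and \S\ref{pfchern}. In \S\ref{gauss} we prove Theorem
\ref{gm}, and in \S\ref{examples} we use it to construct some examples.

\section{Complexification of a flat Nash bundle}
\label{complexif}

Let $U$ be a smooth connected complex quasi-projective variety defined over
$\R$. We denote by $\sigma:U\to U$ the complex conjugation and by $U(\R)$
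its fixed locus. Fix $x_0\in U(\R)$. We say that a representation
$\varrho:\pi_1(U,x_0)\to G(\C)$ is {\it symmetric} if
\begin{equation}
\label{symm}
\varrho(\sigma_*\gamma)=\overline{\varrho(\gamma)},\qquad
\gamma\in\pi_1(U,x_0).
\end{equation}
Let $\tilde\sigma$ be the lift of $\sigma$ to the universal cover $\tilde U$
which fixes the base point. By (\ref{symm}), the map
$(y,v)\mapsto(\tilde\sigma y,\bar v)$ of $\tilde U\times\C^n$ descends to
the flat bundle $(\E,D)$ associated to $\varrho$. We obtain an involution
$c$ of $\E$ which covers $\sigma$, is antilinear on the fibers and preserves
$D$. Over the component of $U(\R)$ through $x_0$, the fixed vectors of $c$
form a real flat bundle whose monodromy is the restriction of $\varrho$.

\begin{prop}
\label{extend}
Let $\rho$ be the monodromy of a flat Nash $G$-bundle on $M$. There is a
variety $U$ as above, an identification of $M$ with a connected component of
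$U(\R)$, and a symmetric representation $\varrho:\pi_1(U,x_0)\to G(\C)$,
$x_0\in M$, whose restriction to $\pi_1(M,x_0)$ is $\rho$.
\end{prop}

\begin{proof}
The coordinates of $M$ and the coefficients of $P$, $A$ and the $s_j$ are
finitely many Nash functions. By the Artin--Mazur theorem (\cite{bcr},
Theorem 8.4.4), $M$ is Nash diffeomorphic to an open subset of an irreducible
nonsingular real algebraic set in such a way that all of them become
polynomials. Let $U$ be the smooth locus of the complex Zariski closure of
this set. Since $M$ is compact, it is a component of $U(\R)$.

The polynomial data $P,A,s_j$ are defined on $U$. A holomorphic function or
differential form on $U$ whose restriction to $M$ vanishes is zero, because
$U$ is connected and $M$ is totally real of maximal dimension. Hence
$P^2=P$ and $A=PAP$ hold on $U$, formula (\ref{conn}) defines a flat
connection on the image of $P$, and the $s_j$ are flat. We identify
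$(E_{x_0},s_j(x_0))$ with $(\R^n,t_j)$. Then the monodromy $\varrho$ of the
extended connection has values in $G(\C)$. All coefficients are real, so the
conjugate of a flat section along a path $\gamma$ is a flat section along
$\sigma\circ\gamma$. This is (\ref{symm}).
\end{proof}

The extended connection may have irregular singularities at infinity. This
does not matter, since from now on we use only its monodromy.

\begin{prop}
\label{ss}
Let $M$ be a compact component of $U(\R)$, let $x_0\in M$ and let
$\varrho:\pi_1(U,x_0)\to G(\C)$ be symmetric. There is a symmetric
representation $\varrho_0:\pi_1(U,x_0)\to G(\C)$ which is semisimple on
$\C^n$ and whose restriction to $\pi_1(M,x_0)$ has the same characteristic
map as that of $\varrho$.
\end{prop}

\begin{proof}
The Zariski closure $H$ of the image of $\varrho$ is defined over $\R$ by
(\ref{symm}). Write $H=L\ltimes N$ over $\R$, where $N$ is the unipotent
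radical and $L$ is reductive, possibly disconnected \cite{mos}. Let
$p:H\to L$ be the projection and put $\varrho_0=p\circ\varrho$. This
representation is symmetric. It is semisimple because its image is Zariski
dense in $L$.

By the theorem of Borel and Tits \cite{bt}, there is a real parabolic subgroup
$Q\subset G$ which contains the normalizer of $N$ and whose unipotent radical
contains $N$. In particular $H\subset Q$. The group $L$ lies in a real Levi
subgroup of $Q$ \cite{mos}. Choose a real cocharacter $a$ of $G$ which
centralizes this Levi subgroup and contracts the unipotent radical of $Q$.
Then
$$
\lim_{t\to 0}a(t)\,h\,a(t)^{-1}=p(h),\qquad h\in H.
$$
Conjugation by $a(t)$, $t>0$, does not change the characteristic map. The
value of the pull-back of a continuous cocycle on a given cycle of the group
$\pi_1(M,x_0)$ is a finite sum, which depends continuously on the
representation. So the characteristic map is unchanged in the limit.
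\end{proof}

\section{Harmonic metrics and the real period map}
\label{harm}

Let $(\E,D)$ be a complex flat bundle on $U$ and let $h$ be a Hermitian
metric on $\E$. There is a unique decomposition
$$
D=\nabla+\Psi,\qquad \Psi=\theta+\theta^*,
$$
in which $\nabla$ preserves $h$, the $1$-form $\Psi$ has self-adjoint values
on real tangent vectors, and $\theta$ is of type $(1,0)$. If $J$ is the
complex structure of $U$ and $v$ is a real tangent vector, then
\begin{equation}
\label{theta}
\theta(v)=\tfrac12\big(\Psi(v)-i\Psi(Jv)\big).
\end{equation}
The metric is called {\it pluriharmonic} if $(\nabla^{0,1}+\theta)^2=0$. The
$(2,0)$ part of this equation is
\begin{equation}
\label{comm}
[\theta(v),\theta(w)]=0\quad\hbox{for all tangent vectors } v,w
\hbox{ at the same point.}
\end{equation}

Fix a smooth projective compactification of $U$, defined over $\R$, whose
boundary is a normal crossing divisor. In a chart where the boundary is
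$z_1\cdots z_k=0$, write
$$
\theta=\sum_{j\leq k}\theta_j\frac{dz_j}{z_j}+\sum_{j>k}\theta_jdz_j .
$$
A pluriharmonic metric is {\it tame} if the characteristic polynomials of the
$\theta_j$ extend holomorphically across the boundary. It is {\it pure
imaginary} if, in addition, for $j\leq k$ the roots of the characteristic
polynomial of $\theta_j$ along $z_j=0$ are purely imaginary. For brevity we
call a tame pure imaginary pluriharmonic metric {\it admissible}. Direct sums,
duals and tensor products of admissible metrics are admissible.

\medskip
\noindent
{\bf Theorem} (Corlette \cite{co}, Jost--Zuo \cite{jz}, Mochizuki \cite{mo},
Part 5).
{\it A semisimple flat bundle on a smooth quasi-projective variety has an
admissible metric. Any two admissible metrics on it differ by a flat
automorphism.}
\medskip

We need two consequences of the uniqueness statement.

\begin{prop}
\label{metric}
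Let $(\E,D,c)$ be associated to a semisimple symmetric representation.
\begin{enumerate}
\item
There is an admissible metric $h$ with $h(cu,cw)=\overline{h(u,w)}$.
For such a metric and $v$ tangent to $U(\R)$, the endomorphism $\theta(v)$
commutes with $c$.
\item
For any admissible metric, the endomorphisms $\theta(v)$, acting as
derivations, annihilate every global flat tensor field of $\E$.
\end{enumerate}
\end{prop}

\begin{proof}
For a metric $h$ define $h^c(u,w)=\overline{h(cu,cw)}$. Since $c$ preserves
$D$, the form $\Psi^c$ belonging to $h^c$ is
$\Psi^c(v)=c\,\Psi(d\sigma\,v)\,c$. Now $d\sigma\circ J=-J\circ d\sigma$ and
$c$ is antilinear. The two signs cancel in (\ref{theta}), and so
\begin{equation}
\label{thetac}
\theta^c(v)=c\,\theta(d\sigma\,v)\,c .
\end{equation}
In the same way the $(0,1)$ part of the unitary connection of $h^c$ is the
transport of $\nabla^{0,1}$. Therefore $h^c$ is pluriharmonic if $h$ is. In
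conjugate charts the characteristic polynomials of $\theta^c$ are the
conjugates of those of $\theta$. Hence $h^c$ is admissible if $h$ is.

A $c$-stable flat subbundle has a $c$-stable flat complement: if $e$ is a flat
projector onto it, then $\frac12(e+cec)$ is another one, and it commutes with
$c$. So we may assume that $\E$ has no non-trivial $c$-stable flat subbundle.
Let $\W\subset\E$ be a simple flat subbundle. Then either $\E=\W$ or
$\E=\W\oplus c\W$. In the second case we take an admissible metric on $\W$,
transport it to $c\W$ and declare the two summands orthogonal. In the first
case we take any admissible $h$. The flat automorphisms of $\E$ are scalars,
so $h^c=\lambda h$ with $\lambda>0$. Applying $c$ again gives $\lambda=1$.
Finally, if $h^c=h$ and $v$ is tangent to $U(\R)$, then $d\sigma\,v=v$ and
(\ref{thetac}) says that $\theta(v)$ commutes with $c$.

For the second part let $\T$ be a tensor bundle of $\E$. It is semisimple,
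because the Zariski closure of the monodromy is reductive. Write
$\T=\T_0\oplus\T_1$, where $\T_0$ is spanned by the global flat sections and
$\T_1$ has no trivial factor. The orthogonal sum of a constant metric on
$\T_0$ and an admissible metric on $\T_1$ is admissible. Flat automorphisms
preserve both summands. By uniqueness, the metric induced by $h$ is also
such an orthogonal sum. Thus $\Psi$ vanishes on $\T_0$, and by (\ref{theta})
so does $\theta$.
\end{proof}

Let $\g$ be the Lie algebra of $G(\R)$ and let $S=G(\R)/K$, where $K$ is a
maximal compact subgroup. For $X\in\g$ and $p\in S$ we write $X\cdot p\in T_pS$
for the infinitesimal action.

\begin{prop}
\label{period}
Let $M$ be a compact component of $U(\R)$ and let $\rho$ be the restriction
to $\pi_1(M,x_0)$ of a semisimple symmetric representation
$\pi_1(U,x_0)\to G(\C)$. There are a smooth $\rho$-equivariant map
$f:\tilde M\to S$ and a $\g$-valued $1$-form $\theta$ on $\tilde M$ such that
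\begin{equation}
\label{df}
df_y(v)=2\theta(v)\cdot f(y),\qquad [\theta(v),\theta(w)]=0,
\qquad v,w\in T_y\tilde M.
\end{equation}
\end{prop}

\begin{proof}
Take $h$ as in the first part of Proposition \ref{metric}. It is real on the
fixed vectors of $c$. Over $\tilde M$ these vectors form the trivial flat
bundle $\tilde M\times\R^n$. So $h$ gives a $\rho$-equivariant family
$y\mapsto h_y$ of inner products on $\R^n$, where $\GL_n(\R)$ acts on inner
products by $(g\cdot h)(u,w)=h(g^{-1}u,g^{-1}w)$.

We pull back $\theta$ to $\tilde M$. By Proposition \ref{metric} its values
are real matrices which annihilate $t_1,\ldots,t_r$. Hence they lie in $\g$.
At each point they commute by (\ref{comm}). For constant $u,w\in\R^n$ we have
$\nabla u=-\Psi u$ and $\nabla w=-\Psi w$, and so
$$
d\big(h(u,w)\big)=-2h(\Psi u,w)=-2h(\theta u,w)-2h(u,\theta w).
$$
In terms of the infinitesimal action on inner products, this reads
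$dh=2\theta\cdot h$.

Let $y(t)$ be a path starting at the base point $y_0$, and let
$g(t)\in G(\R)$ be the solution of $\dot g=2\theta(\dot y)g$, $g(0)=I$. Then
$h_{y(t)}$ and $g(t)\cdot h_{y_0}$ satisfy the same linear differential
equation, so they are equal. Thus $y\mapsto h_y$ takes its values in the
orbit $G(\R)\cdot h_{y_0}$. This orbit is a submanifold isomorphic to
$G(\R)/K'$, where $K'$ is compact because it is closed and preserves an inner
product. The group $K'$ fixes a point of $S$, so there is a smooth
$G(\R)$-equivariant map $G(\R)/K'\to S$. Its composition with
$y\mapsto h_y$ is the required map $f$.
\end{proof}

\section{Action of an abelian subalgebra}
\label{abel}

\begin{prop}
\label{vanish}
Let $\alpha$ be a closed $G(\R)$-invariant $q$-form on $S$, $q\geq 1$, and let
$X_1,\ldots,X_q\in\g$ commute with each other. Then
$$
\alpha(X_1\cdot p,\ldots,X_q\cdot p)=0\qquad\hbox{for all }p\in S.
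$$
\end{prop}

\begin{proof}
Denote the left hand side by $\varphi(p)$, and regard the $X_i$ as vector
fields on $S$. By Cartan's formula the contraction of $\alpha$ with $X_1$ is
closed. It is invariant under $X_2,\ldots,X_q$, since these commute with
$X_1$. Repeating this $q$ times we get $d\varphi=0$. So $\varphi$ is constant.

Fix $p$, put $\xi=X_1\wedge\cdots\wedge X_q\in\Lambda^q\g$ and define a linear
form $\beta$ on $\Lambda^q\g$ by
$$
\beta(Y_1\wedge\cdots\wedge Y_q)=\alpha(Y_1\cdot p,\ldots,Y_q\cdot p).
$$
By the invariance of $\alpha$ we have
$\beta(\Ad(g)\xi)=\varphi(g^{-1}p)$, which does not depend on $g$. Let $e_a$
and $e^a$ be dual bases of $\g$ for the Killing form $B$, and let
$C=\sum_a\ad(e_a)\ad(e^a)$ be the Casimir operator. Differentiating twice with
respect to $g$ we obtain
\begin{equation}
\label{cas}
\beta(C\xi)=0.
\end{equation}

We claim that $C\xi=q\xi$. This is an observation of Kostant \cite{ko}, and we
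recall its proof. On $\g$ the operator $C$ is the identity. Hence
$C\xi-q\xi$ is a sum of terms, each of which contains a factor
$$
\sum_a[e_a,X_i]\wedge[e^a,X_j],\qquad i\neq j.
$$
The Killing form identifies the tensor $\sum_a[e_a,X_i]\otimes[e^a,X_j]$ with
the bilinear form
$$
(u,w)\mapsto B([X_i,u],[X_j,w])=-B(u,\ad(X_i)\ad(X_j)w).
$$
This form is symmetric, because $\ad(X_i)$ and $\ad(X_j)$ are commuting
skew operators. So the image of the tensor in $\Lambda^2\g$ is zero, which
proves the claim. Now (\ref{cas}) gives $q\varphi(p)=0$.
\end{proof}

\section{Proof of Theorem \ref{all}}
\label{pfall}

By Propositions \ref{extend} and \ref{ss} we may assume that $M$ is a
component of $U(\R)$ and that $\rho$ is the restriction of a semisimple
symmetric representation.

By van Est's theorem, a class in $H^q_c(G(\R),\R)$ is given by a closed
$G(\R)$-invariant $q$-form $\alpha$ on $S$. For any smooth $\rho$-equivariant
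map $f:\tilde M\to S$, the form $f^*\alpha$ descends to $M$ and represents the
image of this class under $\rho^*$ (see \cite{du}). We take for $f$ the map of
Proposition \ref{period}. For $v_1,\ldots,v_q\in T_y\tilde M$ we have
$$
(f^*\alpha)(v_1,\ldots,v_q)=
2^q\,\alpha\big(\theta(v_1)\cdot f(y),\ldots,\theta(v_q)\cdot f(y)\big).
$$
The elements $\theta(v_i)\in\g$ commute, so this is zero by Proposition
\ref{vanish}. Therefore $f^*\alpha=0$. \qed

\begin{rem}\rm
\label{circle}
The semisimplicity of $G$ is needed. On the circle $x^2+y^2=1$, the Nash
connection $d+b(x\,dy-y\,dx)$, $b\in\R$, has monodromy $e^{-2\pi b}$. For
$b\neq0$ the class $\log|\cdot|\in H^1_c(\GL_1(\R),\R)$ does not vanish on it.
\end{rem}

\section{Proof of Theorem \ref{chern}}
\label{pfchern}

{\it Proof of 1.} The real Euler class of a bundle of odd rank is zero, so we
assume that $n$ is even. Let $s$ be the positive section of $\Lambda^nE$ of
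length one for the metric induced from $\R^m$. It is a Nash section. We have
$Ds=\eta\otimes s$ for a Nash $1$-form $\eta$, and $d\eta=0$ because $D$ is
flat. Hence $D-\frac1n\eta$ is a flat Nash connection on $E$ for which $s$ is
flat. This makes $E$ a flat Nash $\SL_n$-bundle. Let $\rho$ be its monodromy.

The space $S=\SL_n(\R)/\SO(n)$ parametrizes the inner products on $\R^n$ of
determinant one. So the equivariant bundle $S\times\R^n$ has a tautological
invariant metric. It also has an invariant metric connection, namely the metric
part of the trivial connection. Its Euler form $\alpha$ is a closed invariant
$n$-form on $S$. For a $\rho$-equivariant map $f:\tilde M\to S$, the quotient of
$f^*(S\times\R^n)$ by $\pi_1(M)$ is $E$. Therefore $f^*\alpha$ represents the
Euler class of $E$. This class lies in the image of $\rho^*$, which is zero by
Theorem \ref{all}.

{\it Proof of 2.} If $M$ is orientable, $\chi(M)$ is the integral of the Euler
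class of $TM$, and we apply the first part. Otherwise we apply it to the
orientation cover. This is the closed Nash manifold of unit vectors in
$\Lambda^{\dim M}TM$, and the connection lifts to a flat Nash connection on its
tangent bundle. \qed

\section{The Gauss--Manin connection of real abelian varieties}
\label{gauss}

We now prove Theorem \ref{gm}. The real structure that we use on the Siegel
modular variety is classical; see for instance \cite{gt}.

Let $\uhp_g$ be the Siegel upper half space and let $\Gamma\subset\Sp_{2g}(\Z)$
be the group of matrices congruent to $I$ modulo $4$. It is torsion free, and
$U=\Gamma\backslash\uhp_g$ is a smooth quasi-projective variety. The flat bundle
$$
\E=\Gamma\backslash(\uhp_g\times\C^{2g})
$$
is the first cohomology bundle of the universal abelian variety with its
Gauss--Manin connection. Put $\epsilon=\diag(I_g,-I_g)$ and
$$
\sigma(\tau)=-\bar\tau,\qquad c(\tau,v)=(-\bar\tau,\epsilon\bar v).
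$$
For $\gamma\in\Gamma$ we have $\epsilon\gamma\epsilon\in\Gamma$ and
$c\circ\gamma=(\epsilon\gamma\epsilon)\circ c$. Hence $\sigma$ and $c$ descend
to antiholomorphic involutions of $U$ and $\E$, and $c$ is flat.

By Borel's theorem \cite{bo}, every holomorphic map from a quasi-projective
variety to $U$ is algebraic. We apply this to $\sigma$, regarded as a
holomorphic map from the conjugate variety, and obtain a model of $U$ over $\R$
with conjugation $\sigma$. By Deligne's theorem \cite{de}, a flat bundle has a
unique algebraic structure with regular singularities, and flat morphisms are
algebraic for these structures. Therefore $c$ is algebraic, and $\E$ with its
connection is defined over $\R$. The real points of a quasi-projective variety
lie in an affine open subset defined over $\R$. On this subset $\E$ is a direct
summand of a trivial bundle. Thus the fixed vectors of $c$ form a Nash bundle
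$E$ with a flat Nash connection on the Nash manifold $U(\R)$.

Let $\mathcal{P}$ be the cone of positive definite real symmetric matrices $Y$.
The points $\tau=iY$ are fixed by $\sigma$, and the fixed vectors of $c$ above
them form the space $\R^g\oplus i\R^g$. Let $\Gamma_0\subset\GL_g(\Z)$ be the
group of matrices congruent to $I$ modulo $4$. It embeds in $\Gamma$ by
$a\mapsto\diag(a,(a^{\tr})^{-1})$, and it acts on $\mathcal{P}$ by
$Y\mapsto aYa^{\tr}$. We get a smooth map
$$
j:\Gamma_0\backslash\mathcal{P}\rightarrow U(\R)
$$
such that the monodromy of $j^*E$ is $a\mapsto a\oplus(a^{\tr})^{-1}$.

The cone $\mathcal{P}$ is contractible and $\Gamma_0$ acts on it freely and
properly. So $\rho$ is induced by a smooth map
$k:M\to\Gamma_0\backslash\mathcal{P}$. We approximate $j\circ k$ by a polynomial
map to the ambient space of $U(\R)$, and compose with the retraction of a Nash
tubular neighborhood (\cite{bcr}, \S8.9). The result is a Nash map $M\to U(\R)$
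homotopic to $j\circ k$. The pull-back of $E$ by this map is a flat Nash bundle
with the required monodromy. \qed

\section{Examples from quaternion algebras}
\label{examples}

Let $\mathcal{O}$ be an order in an indefinite quaternion division algebra over
$\Q$, and let $\Lambda$ be the group of its elements of reduced norm one which
are congruent to $1$ modulo $4\mathcal{O}$. It is a torsion free cocompact
lattice in $\SL_2(\R)$. We denote by $V=\R^2$ its standard representation,
which is self-dual. Left multiplication on $\mathcal{O}\cong\Z^4$ is trivial
modulo $4$, and over $\R$ it is isomorphic to $V\oplus V$.

\begin{exam}\rm
Choose a Nash model of the closed surface $M=\Lambda\backslash\uhp_1$. By Theorem
\ref{gm}, the flat bundle $V^{\oplus4}$ has a Nash model. The Euler number of
$V$ is $\pm\frac12\chi(M)\neq0$, so by Theorem \ref{chern} the flat bundle $V$
has none. Thus the property of having a Nash model does not pass to flat direct
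summands.
\end{exam}

\begin{exam}\rm
We construct a closed Nash affine manifold with non-amenable holonomy. Identify
$V^{\oplus4}$ with the space of real $2\times4$ matrices, and let $\Omega$ be the
connected open set of matrices of rank two. The group $\GL_2(\R)$ acts freely
and properly on $\Omega$, with quotient the Grassmannian of planes in $\R^4$. It
contains $\Lambda\times\Z$ as a discrete cocompact subgroup, through
$(\gamma,l)\mapsto2^l\gamma$. Hence
$$
M=(\Lambda\times\Z)\backslash\Omega
$$
is a closed $8$-manifold, and we choose a Nash model of it.

The flat bundle $E=(\Lambda\times\Z)\backslash(\Omega\times V^{\oplus4})$ is the
tensor product of $V^{\oplus4}$ and a flat line bundle pulled back from the
circle. By Theorem \ref{gm} and Remark \ref{circle} it has a Nash model. The
tautological section $s(z)=z$ has the property that $Ds:TM\to E$ is an
isomorphism. The same is true for a Nash section $s'$ which is $C^1$-close to
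$s$. We transport $D$ to $TM$ by $Ds'$. The resulting Nash connection is flat, and
it is torsion free because $D(Ds')=0$. Its holonomy group is $\Lambda\times\Z$.
\end{exam}

I do not know whether every closed affine manifold admits a flat Nash connection
on its tangent bundle. By Theorem \ref{chern}, a positive answer would imply
Chern's conjecture in general.

\end{document}
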